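# Exact and efficient inference for pooled nested case-control biomarker data with controls-only calibration

Claude

*Autonomous unpublished manuscript*

## Summary

Biomarker pooling projects usually re-assay only controls at the reference laboratory. Current analyses impute the reference measurements from a calibration model, an approximation justified by small calibration noise or a weak biomarker effect. We show that neither the approximation nor the calibration model is needed. The conditional logistic model and surrogacy yield exactly unbiased estimating functions that involve the reference measurements of controls only. They are valid for every effect size and permit unknown assay distortions that vary between matched sets. We give identification conditions and construct a root-$N$ consistent, asymptotically normal estimator. We prove that it attains the local asymptotic minimax bound for any numbers of cases and controls per set, with no smoothness or support conditions. For matched pairs the bound has a closed form. In a normal example, regression calibration can be wrong by any positive factor, however small the effect, while the proposed estimator remains consistent.

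**Key words:** Batch effect; Calibration; Conditional logistic regression; Measurement error; Nested case-control study; Semiparametric efficiency.

## 1. Introduction

Studies that contribute to a biomarker pooling project have often used different laboratories. To place their results on one scale, investigators send some stored specimens to a reference laboratory. Specimens from cases are scarce, so these are typically taken from controls (Gail and others, 2016). The reference measurement, which defines the exposure of interest, is therefore never seen in a case.

Sloan and Wang (2019) proposed internalized, full calibration and two-stage methods for this design. Their main result is an approximate conditional likelihood, obtained by Taylor expansion when the calibration noise or the effect is small. It uses a linear calibration model, and a second approximation justifies fitting that model among controls. Wu and others (2022) extended the approach to splines. Wu and others (2025) developed a likelihood for categorical biomarkers, again with a parametric calibration model and a small-effect argument for fitting it among controls.

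Exact methods for matched data are available under other assumptions. McShane and others (2001) derived conditional scores for additive normal error. Satten and Kupper (1993) and Satten and Carroll (2000) obtained exact conditional likelihoods from the exposure distribution among controls. That distribution must be modeled or estimated from recorded variables, as in Sinha and Wang (2009). Rathouz, Satten and Carroll (2002) also considered weighting by the probability of complete data, which here is zero for cases. Unrecorded differences between matched sets, such as assay batches, are a difficulty for any method that relies on a common calibration relationship.

Our problem can also be viewed as one of nonignorable nonresponse. Cases are the nonrespondents, and the local measurement is a nonresponse instrument (Wang, Shao and Kim, 2014). Efficient estimation with a parametric response model was studied by Morikawa and Kim (2021). Here every matched set has its own intercept, which we remove by comparing case assignments within the set. This comparison is related to the Mantel–Haenszel estimating functions of Liang (1987) and to functional differencing (Bonhomme, 2012).

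In this paper, we replace the approximate likelihood by exact estimating equations that need no calibration model, and we prove that these equations exhaust the available first-order information. To our knowledge, both results are new for this design. Section 2 presents the model, the estimator and the main theorems. Section 3 compares the method with regression calibration in an analytic example. Section 4 discusses the scope of the results, and Section 5 contains the proofs.

## 2. Methods

### 2.1 Model and calibration design

We observe $N$ independent and identically distributed matched sets, pooled over studies. A set has $K$ members, of whom $d$ are cases, where $1\le d<K$ and $K$ is bounded. Let $U$ contain the study label, the recorded matching factors and $(K,d)$. Formulas involving $K$ and $d$ apply separately to each value of $(K,d)$.

Member $i$ has reference measurement $X_i$, local measurement $W_i$ and covariates $Z_i$, all Euclidean. Write

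$$O=(U,W_1,Z_1,\dots,W_K,Z_K),\qquad X=(X_1,\dots,X_K),\qquad T=(O,X).$$

Let $C$ be the set of cases. For a subset $c$ of the members, $\bar c$ is its complement and $X_c$ is the corresponding subvector.

Let $f_i=f(X_i,Z_i,U)\in\mathbb R^p$ be a known vector of regression terms. It may include main effects, interactions, splines or category indicators. Put

$$e_i=e_i(\theta)=\exp(\theta^Tf_i),\qquad e_c=\prod_{i\in c}e_i,\qquad f_c=\sum_{i\in c}f_i .$$

The conditional logistic model and surrogacy together state that

$$P(C=c\mid T)=\frac{e_c}{M},\qquad M=\sum_{|c'|=d}e_{c'}. \tag{2.1}$$

We leave the distribution of $T$ unspecified. Equivalently,

$$P(C=c,\ dT)=e_c(\theta)\,s(dT) \tag{2.2}$$

for an arbitrary positive measure $s$ with $\int M\,ds=1$.

An important submodel is the *latent stratum model*. Each set has its own unobserved distribution $F$ of $(X_i,W_i,Z_i)$. Controls are independent draws from $F$, cases are independent draws from the distribution proportional to $\exp(\theta^Tf)F$, and the members are labeled at random. In this submodel, given $U$, the measure $s$ is a mixture of product measures $F^{\otimes K}$.

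Let $R\subseteq\bar C$ be the set of re-assayed controls, so that the observed record is $\mathcal D=(O,C,R,X_R)$. A study assayed wholly at the reference laboratory is included by listing its measurements in $Z_i$, setting $X_i=0$ and taking $R=\bar C$. With $\Lambda=\sum_i|f_i|$, we assume the following.

**(A1)** $P(R=r\mid T,C)=\pi_r(O,C)$ is a known function, and $\pi_{\bar C}(O,C)\ge\pi_{\min}>0$ everywhere.

**(A2)** The true $\theta$ is interior to a compact convex set $\Theta$, and $Ee^{\kappa\Lambda}<\infty$ for every $\kappa$.

Assumption (A1) holds if controls are selected independently with known probabilities bounded away from zero. These probabilities may depend on the local measurements.

### 2.2 Exact estimating functions

Choose a subset $A$ of $d-1$ members and two further members $k\ne l$. Let $B$ contain the remaining members. For bounded $h$, define the *swap function*

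$$\psi(\theta)=h(O,X_B)\left[1\{C=A\cup\{k\}\}\,e_l(\theta)-1\{C=A\cup\{l\}\}\,e_k(\theta)\right]. \tag{2.3}$$

In the first term $l$ is a control, and in the second $k$ is a control. Hence $\psi$ never involves the reference measurement of a case, and $\Delta\psi$ is observable, where

$$\Delta=1\{R=\bar C\}/\pi_{\bar C}(O,C).$$

Following Robins, Rotnitzky and Zhao (1994), we bring in the other sets through the *augmentation functions*

$$\alpha=1\{C=c\}\,\gamma(O,X_r)\left[1\{R=r\}-\pi_r(O,C)\Delta\right],\qquad r\subsetneq\bar c, \tag{2.4}$$

where $\gamma$ is bounded. Let $S=E(f_C\mid\mathcal D)-Ef_C$.

**Lemma 1.** *Under (A1) and (A2), every function $\phi$ of the form $\Delta\psi$ or $\alpha$ satisfies, at the true $\theta$,*

$$E(\phi\mid T)=0,\qquad -E(\partial\phi/\partial\theta)=E(\phi S).$$

*Proof.* We have $E(\Delta\mid T,C)=1$ and $E(\alpha\mid T,C)=0$. Since $\alpha$ does not involve $\theta$, this settles the claims for $\alpha$. Put $\omega=e_Ae_ke_l/M$, evaluated at the true value. By (2.1), for any $u\in\mathbb R^p$,

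$$E\{\psi(\theta+u)\mid T\}=h\,\omega\,\{\exp(u^Tf_l)-\exp(u^Tf_k)\}. \tag{2.5}$$

At $u=0$ this vanishes and has derivative $h\omega(f_l-f_k)$. By (2.1) again, $E(\psi f_C\mid T)=h\omega(f_k-f_l)$. Finally, $E(\phi S)=E(\phi f_C)$ because $\phi$ is observable and has mean zero. ∎

For example, consider matched pairs with $f_i=X_i$, $\theta=\beta$ and a constant selection probability. The choice $h=\operatorname{sign}(W_l-W_k)$ gives the equation

$$\sum_{\text{re-assayed pairs}}\operatorname{sign}(W_{\rm control}-W_{\rm case})\exp(\beta X_{\rm control})=0. \tag{2.6}$$

It is exactly unbiased. It is also unchanged if the local measurements are transformed by a different strictly increasing function in every pair.

Let $\mathcal H$ be the closed linear span in $L^2(P)$ of all the functions $\Delta\psi(\theta)$ and $\alpha$. Let $S^*$ be the componentwise projection of $S$ on $\mathcal H$, and define

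$$I=E(S^*S^{*T}).$$

We will show that $I^{-1}$ is the efficiency bound.

### 2.3 Identification

Some condition is needed to exclude an uninformative local assay. We use the following.

**(A3)** The true $\theta$ is the only $\theta'\in\Theta$ at which $E\psi(\theta')=0$ for all swap functions, and $I$ is nonsingular.

**Proposition 1.** *Assume (A1) and (A2).*

*(a) For matched pairs, $\theta'$ is compatible with the distribution of $\mathcal D$ under (2.1) if and only if $E\psi(\theta')=0$ for all swap functions.*

*(b) For any $K$ and $d$, suppose that for each $u\ne0$ there are members $k\neq l$ and a square-integrable $h(O)$ such that*

$$E(h\mid X,Z,U)\;u^T(f_l-f_k)\ge0$$

*almost surely, with strict inequality on an event of positive probability. Then (A3) holds.*

The analyst need not know $h$. We give two applications, for scalar $X_i$ and $f_i=(X_iq_1(Z_i)^T,\ q_2(Z_i)^T)^T$. This form includes the main-effect and interaction models of Sloan and Wang (2019).

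*Monotone assays.* Suppose that $W_i=w(X_i,Z_i,L,\epsilon_i)$, where the unknown function $w$ is strictly increasing in its first argument. The unobserved set-level variable $L$ may depend arbitrarily on $(X,Z,U)$. The errors $\epsilon_i$ are independent, identically distributed and independent of $(X,Z,U,L)$. We show in Section 5.1 that

$$E\{\operatorname{sign}(W_l-W_k)\mid X,Z,U\}\ \text{ has the sign of }\ X_l-X_k\quad\text{when }Z_k=Z_l. \tag{2.7}$$

Partition $u=(u_1,u_2)$ to match $f_i$. If $u_1\ne0$, take

$$h=1\{Z_k=Z_l\}\operatorname{sign}\{u_1^Tq_1(Z_k)\}\operatorname{sign}(W_l-W_k).$$

If $u_1=0$, take $h=u_2^T\{q_2(Z_l)-q_2(Z_k)\}$. Then (A3) follows from two rank conditions:

- no nonzero linear combination of $q_1(Z_k)$ vanishes almost surely on $\{Z_k=Z_l,\ X_k\ne X_l\}$;
- no nonzero linear combination of $q_2(Z_l)-q_2(Z_k)$ vanishes almost surely.

This case suits categorical covariates. Without covariates, it requires only $P(X_k\ne X_l)>0$.

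*Linear assays with arbitrary covariates.* Suppose that some function $\check X_i$ of $O$ satisfies $E(\check X_i\mid X,Z,U)=X_i$. This holds if $E(W_i\mid X,Z,U)$ is linear in $(X_i,Z_i)$ with study-specific coefficients and a nonzero slope on $X_i$. Form $\check f_i$ by substituting $\check X_i$ for $X_i$, assume that it is square integrable, and take $h=u^T(\check f_l-\check f_k)$. Then (A3) holds whenever no nonzero linear combination of $f_l-f_k$ vanishes almost surely.

### 2.4 Parameter estimation

List as $\phi_1,\phi_2,\dots$ all the functions $\Delta\psi$ and $\alpha$ in which $h$ or $\gamma$ is the indicator of a box with rational corners. Such indicators span a dense subspace of $L^2$ for every finite measure, so the $\phi_j$ span a dense subspace of $\mathcal H$. Any other countable, uniformly bounded family with this property may be used.

Let $J=\lceil\log N\rceil$ and $\phi=(\phi_1,\dots,\phi_J)^T$. A bar over a function of the data denotes its sample mean, and $\mathrm{Id}$ is the identity matrix. We first compute

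$$\tilde\theta\in\arg\min_{\theta'\in\Theta}\ \sum_{j\le J}2^{-j}\bar\phi_j(\theta')^2 .$$

At $\tilde\theta$, we evaluate

$$\hat G=-\partial\bar\phi/\partial\theta^T,\qquad \hat\Sigma=\overline{\phi\phi^T},\qquad\hat\Omega=(\hat\Sigma+J^{-1}\mathrm{Id})^{-1},\qquad\hat I=\hat G^T\hat\Omega\hat G .$$

The estimator is

$$\hat\theta=\tilde\theta+\hat I^{-1}\hat G^T\hat\Omega\,\bar\phi(\tilde\theta), \tag{2.8}$$

with $\hat\theta=\tilde\theta$ if $\hat I$ is singular. The use of a growing list of moments follows Chamberlain (1987) and Donald, Imbens and Newey (2003). Regularized weighting was studied by Carrasco and Florens (2000).

To describe local behavior, let $\rho=\max_{\theta'\in\Theta}|\theta'|$ and fix $\kappa_0\ge4\rho+1$. Let $\mathcal N_\delta$ contain all pairs $(\theta',P')$ that satisfy (2.1) and

$$|\theta'-\theta|\le\delta,\qquad\|P'-P\|_{\rm TV}\le\delta,\qquad E'e^{\kappa_0\Lambda}\le Ee^{\kappa_0\Lambda}+1 .$$

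The calibration design is held fixed. A *loss* is a bounded, continuous, nonnegative function $\ell$ on $\mathbb R^p$ whose sublevel sets are convex and symmetric about zero. Write $\mathcal L(V)$ for its expectation under the normal distribution $N(0,V)$.

**Theorem 1.** *Under (A1)–(A3), $\hat I\to I$ in probability and*

$$\sqrt N(\hat\theta-\theta)=N^{-1/2}\sum_{j=1}^NI^{-1}S^*(\mathcal D_j)+o_P(1)\ \rightsquigarrow\ N(0,I^{-1}).$$

*Moreover, for every loss,*

$$\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\ \sup_{\mathcal N_\delta}E'\ell\{\sqrt N(\hat\theta-\theta')\}\le\mathcal L(I^{-1}).$$

In particular, Wald intervals based on $\hat I^{-1}/N$ have the correct asymptotic coverage.

### 2.5 Optimality

The swap functions might seem to be only a convenient subset of the valid estimating functions. The next theorem shows that restricting attention to them loses nothing.

**Theorem 2.** *Assume (A1) and (A2). For every sequence of estimators $\check\theta_N$, every loss and all $\delta,\eta>0$,*

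$$\liminf_{N\to\infty}\ \sup_{\mathcal N_\delta}E'\ell\{\sqrt N(\check\theta_N-\theta')\}\ \ge\ \mathcal L\{(I+\eta\,\mathrm{Id})^{-1}\}.$$

*If $P$ belongs to the latent stratum model and the design is invariant under relabeling of the members, the inequality still holds when the supremum is restricted to that submodel.*

Letting $\eta\downarrow0$ shows that $\hat\theta$ is locally asymptotically minimax at every distribution satisfying (A1)–(A3).

The theorems also determine when root-$N$ estimation is locally possible. If $I$ is nonsingular, then $\theta$ is an isolated solution of the estimating equations (Section 5.2), so (A3) holds when $\Theta$ is a small ball. If $Iu=0$ for some $u\ne0$, the limiting variance $|u|^2/\eta$ in Theorem 2 is unbounded as $\eta\downarrow0$. No estimator of $u^T\theta$ is then root-$N$ consistent uniformly over $\mathcal N_\delta$.

### 2.6 Matched pairs

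For $K=2$, let $p_i=P(C=\{i\}\mid O)$. Conditionally on $O$ and on member $i$ being the control, let $\pi_i$ be its selection probability and define

$$\mu_i=E(e_i),\qquad\tau_i=\operatorname{Var}(e_i)/\mu_i^2,\qquad m_i=E(f_ie_i)/\mu_i .$$

**Theorem 3.** *For matched pairs satisfying (A1) and (A2), $p_1=\mu_1/(\mu_1+\mu_2)$ and*

$$I=E\left[\frac{p_1p_2\,(m_1-m_2)(m_1-m_2)^T}{1+p_1\tau_1/\pi_1+p_2\tau_2/\pi_2}\right]. \tag{2.9}$$

The formula for $p_1$ is the identity of Satten and Kupper (1993), here conditional on the recorded data of both members. The numerator of (2.9) is the usual conditional logistic information for the regressors $m_i$. The denominator is the cost of calibration.

If the biomarker has no effect, then $\tau_i=0$ and the bound does not depend on the calibration fraction. If $\pi_1=\pi_2=\pi$, then as $\pi\downarrow0$ the ratio $I/\pi$ increases to the expectation in (2.9) with denominator $p_1\tau_1+p_2\tau_2$. When that limit is finite, precision at small $\pi$ is governed by the number $N\pi$ of re-assayed specimens.

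## 3. Analytic example

### 3.1 Model with unrecorded set effects

Consider one study of matched pairs with a constant selection probability $\pi$. Suppose that

$$X_{\rm control}=L_1+\zeta_0,\qquad X_{\rm case}=L_1+\beta+\zeta_1,\qquad W_i=X_i+L_2+\epsilon_i .$$

The variables $L_1\sim N(0,v_1)$ and $L_2\sim N(0,v_2)$ are shared within a pair, $\zeta_i\sim N(0,1)$ and $\epsilon_i\sim N(0,\sigma^2)$. All are independent. This is a latent stratum model with log odds ratio $\beta$, a shared exposure component $L_1$ and a batch effect $L_2$. The assay is monotone, so Theorem 1 applies.

Among controls, the regression of $X$ on $W$ is exactly linear with normal errors. Its slope is

$$b=\frac{1+v_1}{1+v_1+v_2+\sigma^2}.$$

Also, $W_{\rm case}-W_{\rm control}\sim N\{\beta,2(1+\sigma^2)\}$. The likelihood ratio for the two orderings shows that, given $W_1-W_2$, a conditional logistic model holds with slope $\beta/(1+\sigma^2)$. The full calibration and two-stage estimators both divide the estimate of this slope by the estimate of $b$. They therefore converge to

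$$\beta\,\frac{1+v_1+v_2+\sigma^2}{(1+v_1)(1+\sigma^2)}. \tag{3.1}$$

The multiplier is $0.75$ at $(v_1,v_2,\sigma^2)=(1,0,1)$ and $1.25$ at $(0,0.25,0)$. It can take any positive value, and it does not depend on $\beta$. Thus a small effect and a correct linear calibration among controls do not ensure a small relative bias.

### 3.2 Model without unrecorded set effects

When $v_1=v_2=0$, the limit (3.1) equals $\beta$, and we can calculate the cost of discarding the calibration model. Among controls, $X\mid W\sim N(bW,\sigma_e^2)$ with $\sigma_e^2=\sigma^2/(1+\sigma^2)$. Hence $\tau_i=\exp(\beta^2\sigma_e^2)-1$ and $m_1-m_2=b(W_1-W_2)$. Theorem 3 gives

$$I^{-1}=I_0^{-1}\left\{1+\frac{\exp(\beta^2\sigma_e^2)-1}{\pi}\right\},$$

where $I_0=b^2E\{p_1p_2(W_1-W_2)^2\}$ is the information in the conditional logistic fit with $b$ known.

For $\sigma_e^2=0.1$ and $\pi=0.2$, the factor in braces is $1.08$, $1.25$ and $1.44$ at odds ratios $1.5$, $2$ and $2.5$. It equals $1$ at the null. These factors compare $\hat\theta$ with an analysis in which the calibration slope is given rather than estimated.

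## 4. Discussion

Controls-only calibration permits consistent and efficient inference without a model linking the two laboratories. The method uses the reference measurement of a control to weight its comparison with the matched case. Consortia should therefore retain the link between each re-assayed specimen and its matched set.

The results have several limits.

- Efficiency is relative to (2.1) or to the latent stratum model. Correct additional assumptions about the assay may permit a smaller variance.
- The matched sets and their re-assay decisions are independent. We do not treat overlap between sampled risk sets, calibration samples of fixed size, or efficiency when the selection probabilities tend to zero with $N$.
- The efficiency theorems require a positive probability of re-assaying all controls in a set.
- The swap equations characterize global identification for pairs. For larger sets, we prove only that uniqueness of their solution is sufficient.
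- We report no simulations or data analyses. With a few dozen re-assayed specimens, a short list of estimating functions such as (2.6) may be preferable to a long one.

## 5. Supplementary Material

We write $V\preceq V'$ when $V'-V$ is positive semidefinite. We use the following standard results.

1. If $V\preceq V'$, then $\mathcal L(V)\le\mathcal L(V')$. This follows from Anderson's lemma (van der Vaart, 1998, Lemma 8.5).
2. A family is differentiable in quadratic mean if its root densities are continuously differentiable in the parameter and its information is finite and continuous (van der Vaart, 1998, Lemma 7.6). The distributions of any statistic inherit this property, with score equal to the conditional expectation of the original score (Le Cam and Yang, 1988).
3. Suppose that $\{P_t:t\in\mathbb R^p\text{ near }0\}$ is differentiable in quadratic mean at $0$, with nonsingular information $I'$. For any estimators $\check t_N$ and any neighborhood of $0$, the limit inferior of the supremum of $E_t\ell\{\sqrt N(\check t_N-t)\}$ over that neighborhood is at least $\mathcal L(I'^{-1})$ (van der Vaart, 1998, Theorem 8.11).

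### 5.1 Proof of Proposition 1 and of (2.7)

*Part (a).* By (A1), the distributions of $\mathcal D$ and of $(O,C,X_{\bar C})$ determine each other. Necessity follows from (2.5) at $u=0$.

For sufficiency, evaluate $e_1$ and $e_2$ at $\theta'$ and define

$$n_1=e_1\,P(C=\{2\},dO,dX_1),\qquad n_2=e_2\,P(C=\{1\},dO,dX_2).$$

The swap equations say that these finite measures have the same $O$-marginal $n$. Put

$$s'=\frac{n(dO)\,n_1(dX_1\mid O)\,n_2(dX_2\mid O)}{e_1e_2}.$$

Integrating $X_1$ out of $e_1s'$ gives $P(C=\{1\},dO,dX_2)$, and the same holds with the members exchanged. Thus $(\theta',s')$ defines a distribution (2.2) with the required observed margins.

*Part (b).* Fix $u\ne0$. By multiplying $h$ by an indicator, we may restrict it to one value of $(K,d)$ on which the strict inequality has positive probability. Choose any admissible $A$. The factor $\omega$ in (2.5) is a positive function of $(X,Z,U)$, and $\exp(u^Tf_l)-\exp(u^Tf_k)$ has the sign of $u^T(f_l-f_k)$. Therefore

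$$E\psi(\theta+u)>0,\qquad E\{h\omega\,u^T(f_l-f_k)\}>0 .$$

Since $\omega\le e_l$, dominated convergence shows that both inequalities survive truncation of $h$ at a sufficiently high level. The first inequality excludes $\theta+u$ as a solution. By Lemma 1, the second shows that $u^TS$ is not orthogonal to $\mathcal H$. Hence $u^TIu>0$.

*Proof of (2.7).* Condition on $(X,Z,U,L)$, with $Z_k=Z_l$ and $X_l>X_k$. Let $Y=w(X_k,Z_k,L,\epsilon_l)$. Then $Y<W_l$, and $Y$ and $W_k$ are independent and identically distributed. Thus $E\operatorname{sign}(Y-W_k)=0$, while

$$\operatorname{sign}(W_l-W_k)-\operatorname{sign}(Y-W_k)\ge1\{Y\le W_k<W_l\}.$$

Under any distribution on the line, almost every $y$ has the property that all intervals $[y,y')$ with $y'>y$ have positive mass. Since $W_k$ is independent of $(Y,W_l)$, the indicator has positive expectation. The other cases follow by symmetry, and averaging over $L$ completes the proof. ∎

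### 5.2 Proof of Theorem 1

Take any sequence $(\theta_N,P_N)\in\mathcal N_{\delta_N}$ with $\delta_N\to0$. Stochastic orders below refer to $P_N$.

For a sufficiently large constant $c_0$, the function $\Gamma=c_0(1+\Lambda)^2e^{\rho\Lambda}$ bounds every $\phi_j$ and its first two derivatives on $\Theta$. By the choice of $\kappa_0$, we have $\sup_NE_N\Gamma^4<\infty$. Uniform integrability and convergence in total variation imply that, for fixed $j$ and $k$, the $P_N$-expectations of $\phi_j$, $\partial\phi_j/\partial\theta$ and $\phi_j\phi_k$ converge to their $P$-expectations uniformly on $\Theta$.

*Step 1: the preliminary estimator.* For each fixed $j$, Chebyshev's inequality on a finite grid and the Lipschitz bound $\bar\Gamma=O_P(1)$ give uniform convergence of $\bar\phi_j$ to $E\phi_j$. The $j$th term of the criterion is at most $2^{-j}\bar\Gamma^2$. Hence the criterion converges uniformly to

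$$\sum_{j\ge1}2^{-j}\{E\phi_j(\theta')\}^2 .$$

This function is continuous. By density of the box indicators and (A3), its only zero is $\theta$. It follows that $\tilde\theta\to\theta$.

Because $I$ is nonsingular, no $u^TS$ with $u\ne0$ is orthogonal to all the $\phi_j$. By Lemma 1, the expected Jacobian of $(\phi_1,\dots,\phi_{J_0})$ has rank $p$ for some fixed $J_0$. This also shows, from nonsingularity alone, that $\theta$ is an isolated solution.

The criterion at $\theta_N$ has expectation $O(N^{-1})$ by Lemma 1, and its value at $\tilde\theta$ is no larger. Thus $\bar\phi_j(\tilde\theta)-\bar\phi_j(\theta_N)=O_P(N^{-1/2})$ for $j\le J_0$. A Taylor expansion gives $\tilde\theta-\theta_N=O_P(N^{-1/2})$.

*Step 2: the information.* Let $G_N$ and $\Sigma_N$ be the population versions of $\hat G$ and $\hat\Sigma$ at $(\theta_N,P_N)$. Put $\Omega_N=(\Sigma_N+J^{-1}\mathrm{Id})^{-1}$ and $I_N=G_N^T\Omega_NG_N$. Completing the square shows that, for every $J\times p$ matrix $a$,

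$$I_N\succeq a^TG_N+G_N^Ta-a^T\Sigma_Na-J^{-1}a^Ta, \tag{5.1}$$

with equality at $a=\Omega_NG_N$.

Fix a matrix $a$ with finitely many nonzero rows, padding it with zeros as $J$ grows. By Lemma 1, the right side of (5.1) converges to

$$I-E\{(a^T\phi-S^*)(a^T\phi-S^*)^T\}.$$

The subtracted matrix can be made arbitrarily small by the choice of $a$. Consequently

$$I_N\succeq I-o(1)\,\mathrm{Id}. \tag{5.2}$$

In particular, $I_N^{-1}$ is eventually bounded.

*Step 3: the expansion.* Write $\tilde O(r_N)$ for $O_P(J^kr_N)$ with some fixed $k$. Entrywise variance bounds, Step 1 and the envelope $\Gamma$ show that $\hat G-G_N$, $\hat\Sigma-\Sigma_N$ and $\bar\phi(\theta_N)$ are $\tilde O(N^{-1/2})$.

We also have $\|G_N\|=O(J^{1/2})$, $\|\Omega_N\|\le J$, $\|\hat\Omega\|\le J$ and $\hat\Omega-\Omega_N=\hat\Omega(\Sigma_N-\hat\Sigma)\Omega_N$. Together with (5.2), these bounds give

$$\hat I-I_N=\tilde O(N^{-1/2}),\qquad\hat I^{-1}\hat G^T\hat\Omega-I_N^{-1}G_N^T\Omega_N=\tilde O(N^{-1/2}).$$

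Taylor expansion gives

$$\bar\phi(\tilde\theta)=\bar\phi(\theta_N)-\hat G(\tilde\theta-\theta_N)+\tilde O(N^{-1}).$$

Substituting in (2.8), we obtain

$$\hat\theta-\theta_N=\bar\chi_N+\tilde O(N^{-1}),\qquad\chi_N=I_N^{-1}G_N^T\Omega_N\phi(\theta_N).$$

*Step 4: the limits.* The vector $\chi_N$ has mean zero, and its fourth moment is bounded by a power of $J$. Since $\Omega_N\Sigma_N\Omega_N\preceq\Omega_N$, its covariance satisfies

$$V_N\preceq I_N^{-1}\preceq I^{-1}+o(1)\,\mathrm{Id}.$$

By Lyapunov's central limit theorem, every subsequence has a further subsequence on which $\sqrt N(\hat\theta-\theta_N)\rightsquigarrow N(0,V)$ for some $V\preceq I^{-1}$. Anderson's lemma bounds the limiting risk by $\mathcal L(I^{-1})$. The sequence $(\theta_N,P_N)$ was arbitrary, so the risk bound of the theorem follows.

Finally, take $(\theta_N,P_N)=(\theta,P)$. The components of $\chi_N$ lie in $\mathcal H$, and Lemma 1 gives $E(\chi_NS^{*T})=\mathrm{Id}$. Hence the covariance of $\chi_N-I^{-1}S^*$ is $V_N-I^{-1}$. This matrix is positive semidefinite and bounded above by $o(1)\,\mathrm{Id}$, so it tends to zero. This proves the asymptotic linear representation. Equality in (5.1) also gives $I_N\preceq I$ in this case. By (5.2), $I_N\to I$, and therefore $\hat I\to I$. ∎

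### 5.3 A signed extension lemma

The lower bound rests on the following fact. Any perturbation of the control data that is orthogonal to the swap functions can be produced by a signed perturbation of $s$. The construction is a version for measures of the decomposition of Hoeffding (1948).

**Lemma 2.** *Assume (A2). Let $g_0(O,C,X_{\bar C})$ be square integrable, with $E\{g_0\psi(\theta)\}=0$ for every swap function. Then there is a signed measure $\sigma$ on the space of $T$ such that $\int e^{\kappa\Lambda}\,d|\sigma|<\infty$ for all $\kappa$ and*

$$\int\gamma\,e_c\,d\sigma=E[1\{C=c\}\,g_0\gamma] \tag{5.3}$$

*for every $c$ of size $d$ and every bounded $\gamma(O,X_{\bar c})$.*

*Proof.* Define a finite signed measure $n^{\bar c}$ on $(O,X_{\bar c})$ by

$$\int\gamma\,dn^{\bar c}=E[1\{C=c\}\,g_0\,e_{\bar c}\,\gamma].$$

By dominated convergence, the assumed orthogonality extends to $h=\gamma(O,X_B)e_B$. It then says that the measures for $c=A\cup\{k\}$ and $c=A\cup\{l\}$ have the same marginal on $(O,X_B)$.

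Let $Q$ be a subset of members with $|Q|\le K-d$. Any two $d$-subsets of $\bar Q$ are joined by a sequence of single exchanges within $\bar Q$, and $B\supseteq Q$ at each exchange. The marginal of $n^{\bar c}$ on $(O,X_Q)$ is therefore the same for all $c\subseteq\bar Q$. Call it $n^Q$.

Let $\lambda_i(dX_i\mid O)$ be the conditional distribution of $X_i$ given $O$ under $P$, and write $\lambda_Q=\bigotimes_{i\in Q}\lambda_i$. Define

$$\nu_Q=\sum_{Q'\subseteq Q}(-1)^{|Q\setminus Q'|}\,n^{Q'}\otimes\lambda_{\overline{Q'}},\qquad\nu=\sum_{|Q|\le K-d}\nu_Q .$$

If $i\in Q$, integrating $X_i$ out of $\nu_Q$ gives zero, because the terms indexed by $Q'\not\ni i$ and $Q'\cup\{i\}$ cancel. Thus only subsets $Q\subseteq\bar c$ contribute to the marginal of $\nu$ on $(O,X_{\bar c})$. By inclusion–exclusion,

$$\sum_{Q\subseteq\bar c}\nu_Q=n^{\bar c}\otimes\lambda_c ,$$

so that marginal is $n^{\bar c}$.

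To check the moments, draw $X_i'$ from $\lambda_i(\cdot\mid O)$, independently over $i$ and independently of $(X,C)$ given $O$. Let $f_i'=f(X_i',Z_i,U)$, which has the same distribution as $f_i$. For $\kappa\ge0$ and $c\subseteq\bar Q$,

$$\int e^{\kappa\Lambda}\,d|n^Q\otimes\lambda_{\bar Q}|\le E\Big[|g_0|\,e_{\bar c}\exp\Big(\kappa\sum_{i\in Q}|f_i|+\kappa\sum_{i\notin Q}|f_i'|\Big)\Big].$$

This is finite by Hölder's inequality and (A2).

Now set $\sigma=\nu/\prod_ie_i$. It has all the required moments, and

$$\int\gamma e_c\,d\sigma=\int\frac{\gamma}{e_{\bar c}}\,dn^{\bar c}=E[1\{C=c\}g_0\gamma].\qquad∎$$

### 5.4 Proof of Theorem 2

*Step 1: the residual score.* Let $g=S-S^*$, so that each component of $g$ is orthogonal to $\mathcal H$. Write $g_r(O,C,X_r)$ for the value of $g$ when $R=r$, and put $g_0=g_{\bar C}$. By (A1), $E|g_0|^2\le E|g|^2/\pi_{\min}$.

Orthogonality to (2.4) gives

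$$E[1\{C=c\}\,\gamma(O,X_r)\,\pi_r\,(g_r-g_0)]=0$$

for all bounded $\gamma$. Therefore $E(g_0\mid\mathcal D)=g$. Orthogonality to $\Delta\psi$ gives $E(g_0\psi)=0$.

Apply Lemma 2 to each component of $g_0$, obtaining $\sigma=(\sigma_1,\dots,\sigma_p)^T$. For a bounded function $\gamma(\mathcal D)$, put

$$\gamma_c(O,X_{\bar c})=\sum_r\pi_r(O,c)\,\gamma(O,c,r,X_r).$$

Then (5.3) yields

$$\sum_c\int\gamma_c\,e_c\,d\sigma=E(g_0\gamma)=E(g\gamma). \tag{5.4}$$

*Step 2: a parametric submodel.* The measure $\sigma$ need not be absolutely continuous with respect to $s$. We therefore first add a small amount of mass to $s$.

Write $\sigma_j=\sigma_j^+-\sigma_j^-$, where both parts are positive measures with all exponential moments of $\Lambda$. Let $s'$ be proportional to $s+\sum_j(\sigma_j^++\sigma_j^-)$, normalized so that $\int M\,ds'=1$. Let $P'$ be the distribution (2.2) given by $(\theta,s')$. For $0<\varepsilon<1$, put

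$$s_\varepsilon=(1-\varepsilon)s+\varepsilon s',\qquad P_\varepsilon=(1-\varepsilon)P+\varepsilon P',\qquad b=(1-\varepsilon)\frac{d\sigma}{ds_\varepsilon}.$$

For fixed $\varepsilon$, the function $b(T)$ is bounded. For $t\in\mathbb R^p$ near zero, define

$$P_{\varepsilon,t}(C=c,\ dT)\ \propto\ e_c(\theta+t)\,\{s_\varepsilon-(1-\varepsilon)t^T\sigma\}(dT). \tag{5.5}$$

This distribution satisfies (2.1) with parameter $\theta+t$. It belongs to $\mathcal N_\delta$ if $\varepsilon$, and then $t$, are small enough.

Its density relative to $P_\varepsilon$ is proportional to $(1-t^Tb)\exp(t^Tf_C)$. The exponential moments make the information finite and continuous, so the family is differentiable in quadratic mean. The observed-data score at $t=0$ is $\zeta-E_\varepsilon\zeta$, where

$$\zeta=E_\varepsilon(f_C-Ef_C-b\mid\mathcal D).$$

Here $E$ without a subscript still refers to $P$.

*Step 3: the information in the submodel.* For bounded $\gamma(\mathcal D)$, equation (5.4) gives

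$$\begin{aligned}E_\varepsilon(\gamma\zeta)&=(1-\varepsilon)E(\gamma S)+\varepsilon E'\{\gamma(f_C-Ef_C)\}-(1-\varepsilon)E(\gamma g)\\&=(1-\varepsilon)E(\gamma S^*)+\varepsilon E'\{\gamma(f_C-Ef_C)\}.\end{aligned}$$

Let $c_1=E'|f_C-Ef_C|^2$, which is finite and does not depend on $\varepsilon$. By the Cauchy–Schwarz inequality,

$$\{E_\varepsilon(\gamma\,u^T\zeta)\}^2\le E_\varepsilon(\gamma^2)\,\{(1-\varepsilon)u^TIu+\varepsilon c_1|u|^2\}.$$

Bounded functions are dense in $L^2(P_\varepsilon)$. The observed-data information $I_\varepsilon$ therefore satisfies

$$I_\varepsilon\preceq E_\varepsilon(\zeta\zeta^T)\preceq I+\varepsilon c_1\mathrm{Id}.$$

Choose $\varepsilon$ small enough that also $\varepsilon c_1\le\eta/2$. Append to each matched set an independent $N\{t,(2/\eta)\mathrm{Id}\}$ observation, which the estimator is free to ignore. The enlarged experiment has nonsingular information

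$$I_\varepsilon+(\eta/2)\mathrm{Id}\preceq I+\eta\,\mathrm{Id}.$$

Standard results 3 and 1 above, applied to $\check t_N=\check\theta_N-\theta$, prove the first assertion.

*Step 4: the latent stratum model.* Under the additional hypotheses, $P$, $S$ and $\mathcal H$ are invariant under relabeling. So are $S^*$ and $g_0$. Averaging $\sigma_j$ over permutations of the members therefore preserves (5.3), and we may assume that each $\sigma_j$ is symmetric.

We use the polarization identity that underlies signed representations of finite exchangeable distributions (Kerns and Székely, 2006). For individual data points $y_i=(X_i,W_i,Z_i)$, it states that

$$\sum_{\text{permutations }\varsigma}\delta_{y_{\varsigma(1)}}\otimes\cdots\otimes\delta_{y_{\varsigma(K)}}=\sum_{Q\subseteq\{1,\dots,K\}}(-1)^{K-|Q|}\Big(\sum_{i\in Q}\delta_{y_i}\Big)^{\otimes K}.$$

Indeed, after expanding the products, inclusion–exclusion retains exactly the terms that use every index.

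Divide by $K!$, integrate against $\sigma_j$ while keeping the coordinate $U$, and collect the terms by sign. This gives a decomposition $\sigma_j=\sigma_j^+-\sigma_j^-$ in which both parts are positive mixtures of product measures. Both have all exponential moments, because $\Lambda$ at any atom on the right is at most $K$ times its value at $(y_1,\dots,y_K)$.

Use this decomposition in Step 2. For small $t$, the measure in braces in (5.5) is a positive combination of $s$ and the $\sigma_j^\pm$. It is thus a mixture of product measures, and $P_{\varepsilon,t}$ belongs to the latent stratum model. Step 3 is unchanged. ∎

### 5.5 Proof of Theorem 3

The swap equations give $p_1\mu_2=p_2\mu_1$, and hence the formula for $p_1$. Denote the common value by $r_0$. When member $i$ is the control, put $\hat e_i=\mu_i+\Delta(e_i-\mu_i)$, and define

$$\xi=1\{C=\{1\}\}\,\hat e_2-1\{C=\{2\}\}\,\hat e_1 .$$

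For pairs, the augmentation functions span the closed space $\mathcal A$ of square-integrable functions $\gamma(O,C)(1-\Delta)$. For bounded $h(O)$, the function $h\xi$ differs from the corresponding $\Delta\psi$ by an element of $\mathcal A$. Since $E\{\xi(1-\Delta)\mid O,C\}=0$, the space $\mathcal H$ is the orthogonal sum of $\mathcal A$ and $\{h(O)\xi\in L^2\}$.

By Lemma 1, $S$ is orthogonal to $\mathcal A$. Therefore

$$S^*=\frac{E(S\xi\mid O)}{E(\xi^2\mid O)}\,\xi,\qquad I=E\left[\frac{E(S\xi\mid O)\,E(S\xi\mid O)^T}{E(\xi^2\mid O)}\right].$$

With $\omega=e_1e_2/(e_1+e_2)$, we have $E(\omega f_i\mid O)=r_0m_i$. The calculation in Lemma 1 then gives

$$E(S\xi\mid O)=E\{\omega(f_1-f_2)\mid O\}=r_0(m_1-m_2).$$

Finally,

$$E(\xi^2\mid O)=p_1\mu_2^2\Big(1+\frac{\tau_2}{\pi_2}\Big)+p_2\mu_1^2\Big(1+\frac{\tau_1}{\pi_1}\Big)=\frac{r_0^2}{p_1p_2}\Big(1+\frac{p_1\tau_1}{\pi_1}+\frac{p_2\tau_2}{\pi_2}\Big).$$

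Substitution proves (2.9). ∎
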